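\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{Computing the torsion cosets of a lacunary system: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Leroux proved that the torsion points of a variety given by lacunary polynomials can be computed in time quasilinear in the logarithm of the degree. We give a short, self-contained proof with the same complexity bound. The Conway--Jones theorem and the study of minimal vanishing sums are replaced by one Vandermonde determinant.

\medskip
\noindent{\bf 2020 MS Classification:} Primary 11Y16, Secondary 11R18, 68W30.
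\end{abstract}

\section{Introduction and statement of results}

Given non-zero polynomials $F_1,\ldots,F_k\in\Z[X_1,\ldots,X_n]$, we wish to find all $n$-tuples of roots of unity at which
\begin{equation}\label{system}
F_1=\cdots=F_k=0.
\end{equation}
We have in mind polynomials with few terms and very large degree.

In one variable, Filaseta, Granville and Schinzel \cite{FGS08} did this in time quasilinear in the logarithm of the degree. In several variables the solutions form finitely many families, by a theorem of Laurent \cite{Lau84}, and Leroux \cite{Le12} showed that these families can be computed with the same dependence on the degree. Our purpose is to prove Leroux's theorem more simply.

\bigskip

We first fix the form of the output. Let $\G_m^n:=(\overline{\Q}^*)^n$. We write $\mu_\ell$ for the group of $\ell$th roots of unity and $\mu_\infty$ for the union of these groups. For a subvariety $V\subset\G_m^n$, let $V_{\rm tors}:=V\cap\mu_\infty^n$, and let $\overline{V_{\rm tors}}$ be its Zariski closure. For $x\in\G_m^n$ and a row vector $\lambda\in\Z^n$, put $x^\lambda:=x_1^{\lambda_1}\cdots x_n^{\lambda_n}$. For an $r\times n$ integer matrix $L$, let $x^L\in\G_m^r$ be the point whose coordinates are the $x^\lambda$, as $\lambda$ runs through the rows of $L$. Thus $x^{cL}=(x^L)^c$ for $c\in\Z^r$.

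As in \cite{Le12}, a {\it torsion coset} is represented by a pair $(L,\omega)$, where $L$ has $r\geq0$ linearly independent rows and $\omega\in\mu_\infty^r$. The pair stands for
\begin{equation}\label{coset}
B(L,\omega):=\{x\in\G_m^n\mid x^L=\omega\}.
\end{equation}
By the elementary divisor theorem, a monomial change of coordinates turns this set into $\{y\mid y_1^{e_1}=\eta_1,\ldots,y_r^{e_r}=\eta_r\}$, with $e_i\geq1$ and $\eta_i\in\mu_\infty$. So it is a translate of a possibly disconnected algebraic subgroup by a torsion point, and its torsion points are Zariski dense in it.

\bigskip

As for the input, each $F_i$ is given by its {\it lacunary encoding}, which lists its non-zero coefficients and their exponents in binary. We write $M(d)$ for the cost of one multiplication of integers bounded by $d$.

\begin{theorem}[Leroux]\label{main}
Suppose that each of $F_1,\ldots,F_k$ has at most $N$ non-zero terms, total degree at most $d$, and coefficients of absolute value at most $\exp(h)$. Let $V\subset\G_m^n$ be defined by $(\ref{system})$. From the lacunary encodings of the $F_i$, a deterministic algorithm finds torsion cosets $B_1,\ldots,B_t$, in the form $(\ref{coset})$, with
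$$
\overline{V_{\rm tors}}=B_1\cup\cdots\cup B_t,
$$
using
$$
O\left(N^{nkN}\big(M(d)\log\log d+h\big)\right)
$$
bit operations.
\end{theorem}

\noindent{\bf Remark:} All implied constants are absolute. We take the bound $d$ to be at least $16$, so that $\log\log d\geq1$. We also take $N\geq2$, since $V$ is empty when $N=1$. A root of unity $\exp(2\pi\sqrt{-1}\,b/\ell)$ is encoded by the pair $(b,\ell)$.

\bigskip

Leroux's proof cuts each equation into minimal vanishing subsums and applies the theorem of Conway and Jones \cite{CJ76} to them. To meet the hypotheses of that theorem, each subsum is rewritten in a basis of its own exponent lattice. These lattices, and the orders attached to them, are then merged, and the possible orders are counted with the prime number estimates of \cite{RS62}. The algorithm also calls a fast Hermite normal form routine and the divisibility test of Filaseta and Schinzel \cite{FS04}. We know of no other proof of the theorem. The methods of \cite{Ru93}, \cite{BS02}, \cite{AS12}, \cite{KKPR20} intersect $V$ with auxiliary varieties and are not designed for lacunary input.

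The proof below needs none of these steps. It works with the single order
$$
P:=\prod_{p\leq N}p,
$$
the product being over primes. The main observation is that, for any $m\geq1$, the progression $1+P\Z$ has $N$ consecutive terms coprime to $m$. They give $N$ Galois conjugates of a vanishing sum, and these form a Vandermonde system. As a result, each torsion point of $V$ determines a canonical splitting of the equations, and one lattice serves for all the pieces. The same argument covers all $n$ and $k$.

A second observation is that the number of partitions of $N$ objects is smaller than $N!$ by more than any exponential factor. This leaves room to try all $P$th roots of unity, to test vanishing by long division, and to find a lattice basis by naive elimination. Besides elementary algebra, we use only the irreducibility of the cyclotomic polynomials $\Phi_\ell$, the inequality $P\leq4^N$ \cite[Theorem 415]{HW79}, and the cost of integer arithmetic. The price is a very large implied constant, and we claim no gain in practice.

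\bigskip

Several ingredients are borrowed. Partitioning the terms and passing to the lattice of differences of exponents is the method of \cite{Lau84} and \cite{S96}, and looping over partitions and then over roots of unity is Leroux's scheme. Lemma \ref{mann} is an equivalent form of a theorem of Mann \cite{Ma65}, which Hironaka \cite{H96} has already used to describe torsion cosets. Mann's theorem is usually proved for a minimal sum, one prime at a time, through the degrees of relative cyclotomic extensions; see \cite[\S3]{SSZ10} or \cite[Appendix A]{BJPSV26}. Viewing conjugation as a power map goes back to Ihara, Serre and Tate \cite{Lan83}. Combining conjugates with a Vandermonde determinant is also an old device, which we associate with Sarnak and Adams \cite{SA94}, and small and large primes are separated in a similar way in \cite{CTV10}. We do not know a reference for the choice of conjugates made here, which handles all primes at once.

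\bigskip

Let $b_N$ be the number of partitions of $\{1,\ldots,N\}$. The proof also bounds the length of the output.

\begin{corollary}\label{count}
In Theorem \ref{main} one can take $t\leq b_N^k\,4^{nN}$.
\end{corollary}

Leroux obtains $(N!)^k\exp\big(3(n+1)\sqrt{kN\log kN}\big)$, and neither bound implies the other. Ours is smaller when $n$ and $k$ are fixed and $N$ is large. His is smaller when $k=1$ and $n=N$ is large. For bounds on connected cosets in terms of the degree, see Mart\'{\i}nez \cite{Mar15}.

\bigskip

Section \ref{Sec2} contains the whole proof of Theorem \ref{main}. Corollary \ref{count} is deduced in Section \ref{Sec3}.

\section{Torsion cosets of a variety}\label{Sec2}

\subsection{Preliminary results}

We start with the only fact about vanishing sums that we need.

\begin{lemma}\label{mann}
Let $a_1,\ldots,a_N\in\Q$ and $\zeta_1,\ldots,\zeta_N\in\mu_\infty$ satisfy $\sum_ja_j\zeta_j=0$. Then, for every $y\in\{\zeta_1^P,\ldots,\zeta_N^P\}$,
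$$
A_y:=\sum_{j\,:\,\zeta_j^P=y}a_j\zeta_j=0.
$$
\end{lemma}

\begin{proof}
Choose $m$ such that all $\zeta_j$ lie in $\mu_m$, and let $q$ be the product of the primes greater than $N$ that divide $m$. Since $P$ and $q$ are coprime, there is an integer $s$ with $q\mid 1+sP$. For $1\leq \nu\leq N$, the integer $1+(s+\nu)P$ is congruent to $1$ modulo each prime $p\leq N$, and to $\nu P\not\equiv0$ modulo each prime $p\mid q$. It is therefore coprime to $m$, and some automorphism of $\Q(\mu_m)$ raises every element of $\mu_m$ to this power. Applying it to the given relation, we get
$$
0=\sum_ja_j\zeta_j^{1+(s+\nu)P}=\sum_yA_y\,y^{s+\nu}\qquad(1\leq \nu\leq N).
$$
The $y$ are distinct and non-zero, and there are at most $N$ of them. By Vandermonde's determinant, all $A_y$ vanish.
\end{proof}

The other two lemmas are routine. Recall that a sum, a product, a Euclidean division or an extended gcd of integers bounded by $d$ costs $O(M(d)\log\log d)$ bit operations, and that the B\'ezout coefficients obtained are bounded by the larger input in absolute value \cite{Sc71}, \cite{GG03}. Cutting integers into $E$ pieces gives $M(d^E)=O(E^2M(d))$. Hence, on integers bounded by $d^E$, each of these operations costs
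\begin{equation}\label{arith}
O\big(E^3M(d)\log\log d\big).
\end{equation}

\begin{lemma}\label{basis}
Let $v_1,\ldots,v_m\in\Z^n$ have entries of absolute value at most $d$, and let $S:=mn\geq2$. In $S^{O(\sqrt S)}M(d)\log\log d$ bit operations, one can compute a matrix $L$ whose rows are a basis of $\Lambda:=\sum_j\Z v_j$, and integer vectors $c_j$ with $v_j=c_jL$.
\end{lemma}

\begin{proof}
We use ordinary elimination over $\Z$. Start with $w_j:=v_j$, and with $L$ and the $c_j$ empty. While some $w_j$ is non-zero, perform the following round. Let $\ell$ be the first position where some $w_j$ has a non-zero entry. Set $\lambda:=0$ and, for $j=1,\ldots,m$, replace $\lambda$ by $u\lambda+u'w_j$, where $u\lambda_\ell+u'w_{j\ell}=\gcd(\lambda_\ell,w_{j\ell})$. Now $\lambda_\ell$ is positive and divides every $w_{j\ell}$. Append the row $\lambda$ to $L$ and, for each $j$, append $w_{j\ell}/\lambda_\ell$ to $c_j$ and subtract $(w_{j\ell}/\lambda_\ell)\lambda$ from $w_j$.

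A round preserves the identities $v_j=w_j+c_jL$, keeps $\lambda$ and the $w_j$ in $\Lambda$, and leaves the first $\ell$ entries of each $w_j$ equal to zero. So the rows of $L$ lie in $\Lambda$ and are in echelon form, hence independent. The process thus stops, with the required result, after $r\leq\min(m,n)\leq\sqrt S$ rounds.

If the entries of the $w_j$ are bounded by $D\geq2$ at the start of a round, then so are all the $u$ and $u'$. The entries of $\lambda$ are then bounded by $D^2+\cdots+D^{m+1}\leq D^{m+2}$, and those of the new $w_j$ by $D^{m+4}$. Hence every integer that occurs is bounded by $d^E$, where $E:=(m+4)^r=S^{O(\sqrt S)}$. There are $O(S^2)$ arithmetic operations, and (\ref{arith}) gives the result.
\end{proof}

\begin{lemma}\label{bell}
We have $b_N\leq N!$, and $C^Nb_N\leq\exp(e^C)\,N!$ for every $C>0$.
\end{lemma}

\begin{proof}
A partition is determined by giving, for each $j$, the least element of the block of $j$. There are at most $j$ choices for it, so $b_N\leq N!$. Next, each partition with $s$ blocks is the set of fibres of $s!$ maps onto $\{1,\ldots,s\}$, so $b_N\leq\sum_{s\geq1}s^N/s!$. Multiply by $C^N$ and use $(Cs)^N\leq N!\,e^{Cs}$.
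\end{proof}

\subsection{Proof of Theorem \ref{main}}

Adding terms $0\cdot X^0$ if necessary, we write
$$
F_i=\sum_{j=1}^Na_{ij}X^{\alpha_{ij}}\qquad(1\leq i\leq k).
$$
Let $\pi=(\pi_1,\ldots,\pi_k)$ be a $k$-tuple of partitions of $\{1,\ldots,N\}$. For each $i$, each block $J\in\pi_i$ and each $j\in J$, put
$$
v_{ij}:=\alpha_{ij}-\alpha_{i,\min J}.
$$
These $kN$ vectors have entries bounded by $d$. Applied to all of them together, Lemma \ref{basis} gives a matrix $L$ with $r\leq n$ independent rows and vectors $c_{ij}\in\Z^r$ such that $v_{ij}=c_{ij}L$. For $x\in\G_m^n$ and $J\in\pi_i$ we then have
\begin{equation}\label{block}
\sum_{j\in J}a_{ij}x^{\alpha_{ij}}=x^{\alpha_{i,\min J}}\sum_{j\in J}a_{ij}(x^L)^{c_{ij}}.
\end{equation}

\medskip
\noindent{\large\bf Algorithm}

\medskip
\noindent{\bf Input:} The lacunary encodings of $F_1,\ldots,F_k$.\\
{\bf Output:} Pairs $(L,\omega)$ such that the cosets $B(L,\omega)$ have union $\overline{V_{\rm tors}}$.

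\medskip
\noindent For each $k$-tuple $\pi$ of partitions of $\{1,\ldots,N\}$:
\begin{enumerate}
\item Compute $L$ and the $c_{ij}$.
\item For each $\omega\in\mu_P^r$, output $(L,\omega)$ if
\begin{equation}\label{test}
\sum_{j\in J}a_{ij}\,\omega^{c_{ij}}=0\qquad\text{for all $i$ and all $J\in\pi_i$}.
\end{equation}
\end{enumerate}

We first check correctness. Suppose that $(L,\omega)$ is output and that $x\in B(L,\omega)$. By (\ref{test}), all the sums (\ref{block}) vanish, and adding them over $J\in\pi_i$ gives $F_i(x)=0$. So $B(L,\omega)\subset V$. As torsion points are dense in this coset, it lies in $\overline{V_{\rm tors}}$.

Conversely, let $\zeta\in V_{\rm tors}$. Let $\pi_i$ be the partition which groups the indices $j$ according to the value of $(\zeta^{\alpha_{ij}})^P$. For this $\pi$, every $\zeta^{v_{ij}}$ lies in $\mu_P$. The rows of $L$ are integer combinations of the $v_{ij}$, so $\omega:=\zeta^L$ lies in $\mu_P^r$. By Lemma \ref{mann}, the left side of (\ref{block}) vanishes at $x=\zeta$ for all $i$ and $J\in\pi_i$. Hence (\ref{test}) holds, the pair $(L,\omega)$ is output, and $\zeta\in B(L,\omega)$. The union of the output cosets is thus a closed set containing $V_{\rm tors}$, and so it equals $\overline{V_{\rm tors}}$.

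\bigskip

We turn to the running time. Put
$$
S:=nkN,\qquad W:=M(d)\log\log d+h,\qquad \theta:=\exp(2\pi\sqrt{-1}/P).
$$
At the outset we compute $\Phi_P$, using $\Phi_{\ell p}(T)=\Phi_\ell(T^p)/\Phi_\ell(T)$ for primes $p\nmid\ell$. These polynomials are monic of degree at most $P$ with roots on the unit circle, so their coefficients are bounded by $2^P$. We also compute the remainder $R_e$ of $T^e$ modulo $\Phi_P$ for $0\leq e<P$. By long division, all this takes $P^{O(1)}=2^{O(N)}$ bit operations.

To test (\ref{test}) at $\omega=(\theta^{z_1},\ldots,\theta^{z_r})$, let $e_{ij}$ be the residue modulo $P$ of the scalar product $z\cdot c_{ij}$. The condition then reads $\sum_{j\in J}a_{ij}R_{e_{ij}}=0$ in $\Z[T]$. Each $R_e$ has total bit size $2^{O(N)}$, so schoolbook multiplication gives $a_{ij}R_{e_{ij}}$ in $2^{O(N)}(h+1)$ bit operations. The $c_{ij}$ have bit size at most $S^{O(\sqrt S)}W$ by Lemma \ref{basis}, and passing to the next $\pi$ or $\omega$ in lexicographic order costs $S^{O(1)}$. So one pair $(\pi,\omega)$ costs at most
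$$
2^{O(N)}\,S^{O(\sqrt S)}\,W
$$
bit operations, even if we charge it for step 1 and for the precomputation.

There are at most $b_N^kP^n$ such pairs. Since $P\leq4^N$ and $P\leq N!$, Lemma \ref{bell} gives
$$
b_N^kP^n\,2^{O(N)}=b_N^{k-1}P^{n-1}\cdot2^{O(N)}b_N=O\big((N!)^{n+k-1}\big).
$$
Moreover $n+k-1\leq nk$, and $N!\leq\big(\frac{N+1}{2}\big)^N\leq\big(\frac{3N}{4}\big)^N$ by the inequality of arithmetic and geometric means. The total cost is therefore
$$
O\Big(\big(\tfrac34\big)^S\,S^{O(\sqrt S)}\,N^SW\Big)=O\big(N^SW\big),
$$
because $\sqrt S\log S=o(S)$. This is the bound of Theorem \ref{main}.\qed

\bigskip

\noindent{\bf Remark:} For $n=k=1$, each output pair consists of a positive integer $L=(e)$ and a root of unity $\omega$ of some order $m\mid P$. Condition (\ref{test}) is invariant under conjugation of $\omega$, so every root of $\Phi_m(X^e)$ is a root of $F_1$. The pairs $(m,e)$ thus describe the cyclotomic factors of $F_1$, as in \cite[Theorem 2.2]{Le12}.

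\section{Counting the torsion cosets}\label{Sec3}

Corollary \ref{count} can be read off from the algorithm. Every coset in the output comes from a pair $(\pi,\omega)$. There are $b_N^k$ tuples $\pi$, and for each of them there are $P^r\leq4^{nN}$ points $\omega$. Hence $t\leq b_N^k\,4^{nN}$.\qed

\end{document}
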